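\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\ham}{\mathcal{H}}
\newcommand{\diff}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ord}{\operatorname{ord}}
\newenvironment{result}[1]{\begin{quote}\textbf{Result #1.}\itshape}{\end{quote}}

\title{\textbf{Anomaly-free spherical gravity coupled to matter:\\ general solution and radial derivatives of arbitrary order}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The anomaly equations of spherical canonical gravity coupled to any number of scalar fields are solved for Hamiltonian constraints with the derivative order of general relativity and otherwise arbitrary form. Closure of the algebra implies the existence of a mass function and reduces to one Hamilton--Jacobi equation, whose general solution we give. Every such model admits a family of covariant metrics with three free functions. We then allow radial derivatives of any finite order. For one scalar field, we prove that the model is locally equivalent to a member of the previous family, provided that it has two distinct wave speeds, a covariant geometry that responds to both waves, and no locally defined retarded or advanced time. General relativity with a massless field has these three properties. No expansion in a deformation parameter is used.
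\end{abstract}

\section{Introduction}

Effective descriptions of loop quantum gravity are commonly obtained by deforming the Hamiltonian constraint of general relativity. In an inhomogeneous setting the deformed constraint must remain first class, and its solutions must define a gauge-independent metric. Spherical gravity with a scalar field is the simplest model in which these requirements meet a propagating degree of freedom.

The first studies of holonomy corrections with matter ended in no-go results \cite{BBR,ABnogo}. Alonso-Bardaji and Brizuela \cite{AB} evaded them by starting from a general ansatz quadratic in radial derivatives. They reduced anomaly freedom to eleven coupled partial differential equations, which they solved in vacuum and for a particular choice of the matter terms. Covariance of the metric was later recognized as a separate condition \cite{BD1,AB2}. Bojowald and Duque \cite{BD2} imposed it in the presence of a scalar field, again with a truncated ansatz, and obtained several classes of solutions by adding further requirements.

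In vacuum the quadratic ansatz has since been removed. Zhang, Lewandowski, Ma and Yang \cite{ZLMY} wrote covariant constraints in terms of a mass function. Zhang and Cao solved the corresponding covariance equations in general \cite{ZC1} and derived a covariant action \cite{ZC2}. Matter can be coupled to the resulting metric, but these works do not classify the admissible couplings, and they keep the derivative order of general relativity. Higher radial derivatives are expected from the expansion of holonomies. Bojowald, Paily and Reyes \cite{BPR} ruled out a class of them one order above the classical one. We know of no exact classification at arbitrary order with matter.

In this paper we address both the general coupling and the higher derivatives. Sec.~\ref{sec:classical} fixes the notation. In Sec.~\ref{sec:second} we find all anomaly-free constraints of second order, with any number of scalar fields and no polynomial assumption. In Sec.~\ref{sec:metric} we construct their covariant metrics. In Sec.~\ref{sec:higher} we show, for one field and under three stated assumptions, that constraints of arbitrary finite order reduce to those of Sec.~\ref{sec:second}. Sec.~\ref{sec:discussion} discusses the scope of the results, and the Appendix checks the three assumptions in general relativity.

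Several ideas are borrowed. The use of the mass as a canonical variable is due to Kucha\v{r} \cite{Kuchar}, and it was applied to a scalar field in \cite{Romano}. Commuting spherical constraints appear in \cite{GP}, and a first-order equation characterizing commuting combinations of the classical constraints appears in \cite{MK}. Sec.~\ref{sec:higher} uses the formal diagonalization of evolution equations \cite{MSY}, coframes adapted to characteristics \cite{AK}, and Poincar\'e--Cartan forms \cite{BGG}.

\section{Classical formulation}\label{sec:classical}

We follow the conventions of \cite{AB}. The canonical pairs are $(K_r,E^r)$, $(K_\varphi,E^\varphi)$ and $(\phi^i,P_i)$, and the bracket of the first member of each pair with the second is a delta function. A prime denotes the derivative with respect to $r$, and a dot between two symbols denotes a sum over $i$. The diffeomorphism constraint,
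\begin{equation}
\diff=-{E^r}'K_r+E^\varphi K_\varphi'+P\cdot\phi',
\end{equation}
is left undeformed. With $u:={E^r}'/E^\varphi$, the classical Hamiltonian constraint for one field is
\begin{equation}\label{class}
\ham^{\rm cl}=-\frac{E^\varphi}{2\sqrt{E^r}}\Big(1+K_\varphi^2-\frac{u^2}{4}\Big)-2\sqrt{E^r}K_rK_\varphi+\frac{\sqrt{E^r}}{2}u'
+\frac{P^2+(E^r\phi')^2}{2\sqrt{E^r}E^\varphi}+\sqrt{E^r}E^\varphi V(\phi).
\end{equation}
The smeared constraints obey
\begin{equation}\label{hda}
\{H[N_1],H[N_2]\}=D\big[F\,(N_1N_2'-N_1'N_2)\big],
\end{equation}
with $F=E^r/(E^\varphi)^2$, and the metric orthogonal to the spheres is
\begin{equation}\label{metric}
ds^2=-N^2dt^2+F^{-1}(dr+N^rdt)^2 .
\end{equation}
All statements below are local in phase space and concern regions with ${E^r}'\neq0$. Smearing functions have compact support wherever an integration by parts is performed.

\section{Anomaly-free constraints of second order}\label{sec:second}

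Our first goal is to find every anomaly-free constraint of the form
\begin{equation}\label{ansatz}
\ham=E^\varphi\,\mathcal F\Big(E^r,K_\varphi,\phi^i,u,\frac{K_r}{E^\varphi},\frac{P_i}{E^\varphi},\frac{K_\varphi'}{E^\varphi},\frac{{\phi^i}'}{E^\varphi},\frac{u'}{E^\varphi}\Big).
\end{equation}
Here $\mathcal F$ is any smooth function whose derivative with respect to the last argument does not vanish. This class contains the family of \cite{AB}, in which $\mathcal F$ is, up to a global factor, polynomial in all but its first three arguments.

\subsection{$\{D,H\}$ bracket}

The arguments of $\mathcal F$ are scalars on the slice, so $\ham$ is a weight-one density and its bracket with $\diff$ is the classical one. We can therefore remove $\diff$ from the problem. Take $x:=E^r$ as the radial coordinate, write $\nabla$ for the total derivative with respect to $x$, and define
\begin{equation}
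k:=K_\varphi,\qquad e:=E^\varphi/x',\qquad p_i:=P_i/x',\qquad l:=\nabla k,\qquad w^i:=\nabla\phi^i .
\end{equation}
If $\bar\delta$ is the variation at fixed $x$, the symplectic potential reads
\begin{equation}
\int dr\,\big(-K_r\delta E^r+E^\varphi\delta K_\varphi+P\cdot\delta\phi\big)=\int dx\,\big(e\,\bar\delta k+p\cdot\bar\delta\phi\big)+\int dr\,\frac{\diff}{x'}\,\delta x .
\end{equation}
Thus $(k,e)$ and $(\phi^i,p_i)$, regarded as functions of $x$, are canonical pairs that commute with $\diff$. On $\diff=0$ we have $K_r/x'=el+p\cdot w$, and $\ham=x'C$ with $C$ a function of these pairs, their derivatives and $x$. The model is anomaly free if and only if $\{C[N_1],C[N_2]\}$ vanishes on $C=0$. This property is unaffected if $C$ is multiplied by a nonvanishing factor.

\subsection{$\{H,H\}$ bracket}

Since $u'/E^\varphi=-\nabla e/e^3$, we may solve the constraint for $\nabla e$ and take $C=\nabla e-G(x,k,e,\phi,p,l,w)$. Subscripts on $G$ denote partial derivatives, and we set $\alpha:=G_l$. The functional derivatives of $C[N]$ with respect to $k,e,\phi,p$ are, in this order,
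\[
\nabla(N\alpha)-NG_k,\qquad-\nabla N-NG_e,\qquad\nabla(NG_w)-NG_\phi,\qquad-NG_p .
\]
Hence
\begin{equation}\label{Gamma}
\{C[N_1],C[N_2]\}=\int dx\,(N_1\nabla N_2-N_2\nabla N_1)\,\Gamma,\qquad \Gamma=G_k+\alpha G_e-\nabla\alpha+G_w\cdot G_p ,
\end{equation}
and anomaly freedom means that $\Gamma=0$ whenever $\nabla e=G$.

The quantities $\nabla l$, $\nabla w$ and $\nabla p$ are free on the constraint surface, and they enter $\Gamma$ only through $\nabla\alpha$. Consequently $\alpha=\alpha(x,k,e,\phi)$, and $G-\alpha l$ is independent of $l$. Let $M(x,k,e,\phi)$ be a first integral of the ordinary differential equation $de/dk=\alpha$, so that $M_k+\alpha M_e=0$ and $M_e\neq0$. Then
\begin{equation}\label{normal}
-M_eC=\rho-\nabla M,
\end{equation}
where $\rho$ contains neither $\nabla k$ nor $\nabla e$. A mass function therefore exists for any anomaly-free coupling.

We now make $M$ a canonical variable. Solve for $e$ in terms of $(x,k,M,\phi)$ and let $S(x,k,M,\phi)$ be a primitive of $e$ with respect to $k$. The relations
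\begin{equation}\label{S}
e=S_k,\qquad a=-S_M,\qquad \pi_i=p_i-S_{\phi^i},\qquad S_{kM}\neq0,
\end{equation}
give $e\,\bar\delta k+p\cdot\bar\delta\phi=a\,\bar\delta M+\pi\cdot\bar\delta\phi+\bar\delta S$. The pairs $(M,a)$ and $(\phi^i,\pi_i)$ are thus canonical, and $\rho=\rho(x,M,a,\phi,\pi,w)$. Repeating the computation \eqref{Gamma} for the constraint $\rho-\nabla M$ gives $\Gamma=\rho_w\cdot\rho_\pi-\rho_a$. This expression does not contain $\nabla M$, so it must vanish identically:
\begin{equation}\label{HJ}
\boxed{\;\rho_a=\rho_w\cdot\rho_\pi\;}
\end{equation}
No other anomaly remains.

\subsection{General solution}

In \eqref{HJ} the variables $x$, $M$ and $\phi$ are parameters. By adding a multiple of $M$ to $S$, we can assume that $a=0$ at the point under study. Consider the curves $dw/da=-\rho_\pi$, $d\pi/da=-\rho_w$. Differentiating \eqref{HJ} shows that $\rho_w$ and $\rho_\pi$ are constant along them, and that $d\rho/da=-\rho_w\cdot\rho_\pi$. If $\rho_0(x,M,\phi,\pi_0,w_0)$ denotes the value of $\rho$ at $a=0$, it follows that
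\begin{equation}\label{solution}
w=w_0-a\,v,\qquad \pi=\pi_0-a\,z,\qquad \rho=\rho_0-a\,z\cdot v,\qquad
v:=\frac{\partial\rho_0}{\partial\pi_0},\quad z:=\frac{\partial\rho_0}{\partial w_0}.
\end{equation}
Conversely, for any $\rho_0$ the first two relations can be inverted for small $a$. At fixed parameters one then finds $d\rho=z\cdot dw+v\cdot d\pi+z\cdot v\,da$, which implies \eqref{HJ}. We have proved the following.

\begin{result}{1}
A constraint \eqref{ansatz} is anomaly free if and only if, together with $\diff$, it locally defines the same surface as
\begin{equation}\label{cC}
\cC={E^r}'\rho-M',
\end{equation}
with $M,a,\pi$ given by \eqref{S} and $\rho$ by \eqref{solution}. The functions $S$ and $\rho_0$ are arbitrary, except that $S_{kM}\ne0$.
\end{result}

When $\rho_0$ has a regular Hessian in $\pi_0$, define $L(x,M,\phi,v,w_0):=\pi_0\cdot v-\rho_0$. Then \eqref{solution} states that $\rho$ is the stationary value, with respect to $v$, of $\pi\cdot v-L(x,M,\phi,v,w+av)$. Eliminating $\pi$ from the action $\int dt\,dx\,[a\dot M+\pi\cdot\dot\phi-N(\rho-\nabla M)]$ and setting $A=Ndt-a\,dx$, we obtain the manifestly covariant action
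\begin{equation}\label{action}
I=\int\big[A\wedge dM+L(x,M,\phi,v,w_0)\,A\wedge dx\big],\qquad d\phi^i=v^iA+w_0^i\,dx .
\end{equation}

\subsection{Vacuum limit and polymeric deformations}

Without matter, \eqref{HJ} gives $\rho=\rho(x,M)$, which is the structure found in \cite{ZLMY,ZC1}. For one field, a simple solution with free functions $f,Z,U$ of $(x,M,\phi)$ is
\begin{equation}\label{example}
\rho=\frac{f}{2(1-f^2a^2)}\Big(\frac{\pi^2}{Z}+Zw^2+2fa\,\pi w\Big)+U .
\end{equation}
Outside the horizon, the classical constraint \eqref{class} corresponds to $f=2(\sqrt x-2M)$, $Z=x$, $U=\sqrt x\,V/2$, and to the limit $\lambda\to0$ of
\begin{equation}\label{elliptic}
S=\frac12\int_0^k d\tilde k\,\Big(1-\frac{2M}{\sqrt x}+\frac{\sin^2(\lambda\tilde k)}{\lambda^2}\Big)^{-1/2}.
\end{equation}
For any $\lambda(x)$, this $S$ gives the usual polymerized mass $M=\frac{\sqrt x}{2}\big(1+\lambda^{-2}\sin^2(\lambda K_\varphi)-u^2/4\big)$, including the scale-dependent one of \cite{KSW}. Equations \eqref{example} and \eqref{elliptic} couple a scalar field to it without anomalies. The coupling involves an elliptic integral of the gravitational variables, so it lies outside the ansatz of \cite{AB}.

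Result 1 also shows that any pointwise holonomy correction can be coupled to any $\rho_0$. Two models with the same $\rho_0$ are, however, locally related by a canonical transformation. This extends an observation made for particular models in \cite{GBP,AB}.

\section{Spacetime metric}\label{sec:metric}

A constraint surface does not single out a generator of normal deformations. We look for the combinations of $\cC$ and $\diff$ that obey \eqref{hda} with $F>0$ and make \eqref{metric} covariant. By \cite{BD1,BD2}, the latter holds when $\{F,H[\epsilon]\}$ contains no derivatives of $\epsilon$ on shell. The same criterion identifies spacetime scalars.

On the full phase space, \eqref{S} is the canonical transformation generated by $\int dr\,x'S$. The new coordinates are $q=(x,M,\phi^i)$, with momenta $\mathsf p=(-K_r+S'-x'S_x,\;x'a,\;x'\pi_i)$, and $\diff=\mathsf p\cdot q'$. For functions of $(q,q',\mathsf p)$, introduce the symmetric bracket
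\[
(G_1,G_2):=\frac{\partial G_1}{\partial q'}\cdot\frac{\partial G_2}{\partial\mathsf p}+\frac{\partial G_1}{\partial\mathsf p}\cdot\frac{\partial G_2}{\partial q'} .
\]
Directly from the definition of the Poisson bracket,
\begin{equation}\label{sym}
\{H[N_1],H[N_2]\}=\frac12\int dr\,(N_1N_2'-N_1'N_2)\,(\ham,\ham),\qquad
\{G,H[\epsilon]\}=\epsilon'\,(G,\ham)+\epsilon\,(\cdots).
\end{equation}
In particular, $x$, $M$ and $\phi^i$ are spacetime scalars.

Define $y^1=-x'a$, $y^2=x'$, $\cC_1=\cC$ and $\cC_2=\diff/x'+a\,\cC$, so that $\diff=y^\mu\cC_\mu$. Equation \eqref{HJ} says that $(\cC_1,\cC_1)=0$, and \eqref{cC} gives $(y^\mu,\cC_1)=\delta^\mu_1$. Moreover, $(\diff,G)=G$ for every $G$ of weight one. Applying this first to $G=y^\mu$ and then to $G=\cC_\mu$ yields
\[
(y^\mu,\cC_\nu)=\delta^\mu_\nu,\qquad(\cC_\mu,\cC_\nu)=0,\qquad\text{and also}\qquad (y^\mu,y^\nu)=0 .
\]
Let $\ham=n^\mu\cC_\mu$, with $n$ linearly independent of $y$. We take $n$ to depend on $(E^r,K_\varphi,\phi,u)$, or equivalently on $(x,M,\phi)$ and on the direction of $y$. By \eqref{sym}, the bracket \eqref{hda} and the covariance condition become
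\begin{equation}\label{cov}
n^\nu\frac{\partial n^\mu}{\partial y^\nu}=Fy^\mu,\qquad n^\nu\frac{\partial F}{\partial y^\nu}=0 .
\end{equation}

Suppose that $g_{\mu\nu}(x,M,\phi)$ is a Lorentzian quadratic form and that
\begin{equation}\label{unit}
g(y,y)=1/F,\qquad g(y,n)=0,\qquad g(n,n)=-1 .
\end{equation}
Differentiating these relations along $n$ in the $y$-plane gives \eqref{cov}.

Conversely, assume \eqref{cov} and define $g$ by \eqref{unit} at one value of $y$. Along the integral curve of $n$ through that value, $F$ is constant and the three left-hand sides of \eqref{unit} obey a linear system. Their derivatives are $2g(y,n)$, $g(n,n)+Fg(y,y)$ and $2Fg(y,n)$, so they keep their initial values. Rescaling $y$ extends \eqref{unit} from the curve to an open set. In summary:

\begin{result}{2}
Every model of Result 1 admits covariant metrics. Among the combinations of constraints with coefficients depending on $(E^r,K_\varphi,\phi,u)$, the covariant normal generators are exactly the $\ham=n^\mu\cC_\mu$ with $n$ given by \eqref{unit}. Here $g_{\mu\nu}(x,M,\phi)$ is any Lorentzian form for which $y$ is spacelike. The bracket \eqref{hda} holds off shell.
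\end{result}

On solutions, the metric \eqref{metric} is $g_{11}A^2+2g_{12}A\,dx+g_{22}\,dx^2$, where $A=Nn^1dt+y^1(dr+N^rdt)$ is the one-form of \eqref{action}. Thus any anomaly-free member of the family of \cite{AB} can be made covariant by recombining its constraints.

\section{Radial derivatives of arbitrary order}\label{sec:higher}

We now take one scalar field. Let $\ham$ be an anomaly-free weight-one density that depends on $K_r$, on $P$, and on $E^r,E^\varphi,K_\varphi,\phi$ together with any finite number of their derivatives. Derivatives of $K_r$ and $P$ are absent because $E^r$ and $\phi$ are to be spacetime scalars \cite{BD2}. We work where the gradients of these two scalars are independent, that is, where $C_p\neq0$. The reduced constraint can then be written as
\begin{equation}\label{high}
C=p+h,
\end{equation}
with $h$ a function of $x$ and finitely many derivatives $\phi^{(j)},k^{(j)},e^{(j)}$, $j\ge0$. Our aim is to bring it to the form \eqref{normal}.

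Throughout this section, functions are real analytic and we work near a generic point. We write $\cK$ for the field of meromorphic \emph{local} functions, meaning those that depend on finitely many of the above variables. The domain will be shrunk finitely many times.

\subsection{Assumptions}

The bracket of \eqref{high} with itself does not contain $p$, so it vanishes identically. The gauge transformations $\Delta_\epsilon:=\{\,\cdot\,,C[\epsilon]\}$ therefore commute with each other, as well as with $\nabla$. Write
\[
\Delta_\epsilon=\sum_{j\geq0}\epsilon^{(j)}B_j,\qquad T:=B_0,\qquad \vartheta_j:=d\phi^{(j)}-\phi^{(j+1)}dx .
\]
The vector field $T$ generates evolution with $\phi$ as the clock. A local function $s$ is a spacetime scalar if $\Delta_\epsilon s=\epsilon\,Ts$. We have $[B_i,B_j]=0$, $[T,\nabla]=0$ and $[B_{j+1},\nabla]=B_j$, so $\nabla$ and the $B_j$ span an involutive distribution. The forms $dx$ and $\vartheta_j$ are dual to them.

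The gauge-invariant linear perturbation of a local function $f$ is the one-form
\[
\delta f:=df-(\nabla f)\,dx-\sum_j(B_jf)\,\vartheta_j .
\]
These forms span the annihilator $\cM$ of the distribution. Vector fields of the distribution act on $\cM$ by Lie derivative, and $\nabla$ and $\Delta_\epsilon$ commute with $\delta$. For $\beta\in\Lambda^m\cM$,
\begin{equation}\label{d}
d\beta=dx\wedge\nabla\beta+\sum_j\vartheta_j\wedge B_j\beta+\delta\beta,\qquad\delta\beta\in\Lambda^{m+1}\cM .
\end{equation}

As a module over the differential operators $\cK[\nabla]$, $\cM$ is free with basis $\delta k,\delta e$. Let $\widehat\cM$ be its extension over the skew field of formal pseudodifferential operators $\sum_{j\leq m}f_j\nabla^j$, $f_j\in\cK$. Since $\Delta_\epsilon$ commutes with $\nabla$, it acts on $\widehat\cM$ by the Leibniz rule. We assume the following.

\begin{itemize}
\item[(i)] \emph{Two wave speeds.} There is a basis $\theta_\pm$ of $\widehat\cM$ with $T\theta_\pm=Q_\pm\theta_\pm$, where $Q_\pm=c_\pm\nabla+(\text{order}\leq0)$ and $c_+\neq c_-$ are real.
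\item[(ii)] \emph{Covariance.} For each sign there is a spacetime scalar $s$ such that $\delta s$ has a nonzero component along $\theta_\pm$. For instance, $s$ may be a component of a covariant metric in the coordinates $(E^r,\phi)$.
\item[(iii)] \emph{No local null coordinate.} On no open set is there a local function $\sigma\neq0$ with $T\sigma=\nabla(c_+\sigma)$ or $T\sigma=\nabla(c_-\sigma)$.
\end{itemize}

Assumption (i) is formal strict hyperbolicity. It suffices that it hold up to off-diagonal terms of order zero, because $c_+\neq c_-$ allows these to be removed order by order \cite{MSY}. A function $\sigma$ as in (iii) would make $\sigma(dx+c_\pm dt)$ the differential of a retarded or advanced time. Such functions exist on a fixed background, but the Appendix shows that backreaction excludes them in general relativity.

\subsection{Linear perturbations}\label{sec:linear}

We first show that the perturbations are generated by one distinguished form $\theta$. The Poisson bracket defines the operator-valued pairing
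\[
\langle R_1\delta k+R_2\delta e,\;\tilde R_1\delta k+\tilde R_2\delta e\rangle:=R_1\tilde R_2^*-R_2\tilde R_1^*,
\]
where $*$ is the formal adjoint. It is nondegenerate and skew-adjoint. It is also invariant under $T$, because the linearized equations are Hamiltonian.

The operator $R=\langle\theta_+,\theta_-\rangle$ obeys $TR=Q_+R+RQ_-^*$. If $R\neq0$, the highest-order term of this equation gives $c_+=c_-$. Hence $R=0$. The operators $\langle\theta_\pm,\theta_\pm\rangle$ are then nonzero and skew-adjoint, so they have odd order. Multiplying $\theta_\pm$ by powers of $\nabla$, which preserves (i), we arrange that
\[
\langle\theta_\pm,\theta_\pm\rangle=g_\pm\nabla^{-1}+\cdots,\qquad g_\pm\neq0 .
\]

Define the order of $\beta=R_+\theta_++R_-\theta_-$ as the larger of the orders of $R_\pm$. Its \emph{leading vector} $(b_+,b_-)$ consists of the coefficients of $R_\pm$ at that order. Then $\nabla$ raises the order by one and keeps the leading vector, while $T$ produces $(c_+b_+,c_-b_-)$ at the next order. Also,
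\begin{equation}\label{bound}
\ord\langle\beta,\tilde\beta\rangle\leq\ord\beta+\ord\tilde\beta-1,
\end{equation}
and the coefficient at this order is $\pm(g_+b_+\tilde b_++g_-b_-\tilde b_-)$.

Next we examine the gauge transformations. If $R\theta_-$ is the off-diagonal part of $\Delta_\epsilon\theta_+$, then $[\Delta_\epsilon,T]=0$ gives $TR+RQ_-=Q_+R$, and again $R=0$. The same holds with the signs exchanged, so $\Delta_\epsilon\theta_\pm=Q^\epsilon_\pm\theta_\pm$. Let $R\theta_\pm\neq0$ be the component of $\delta s$ provided by (ii). From $\Delta_\epsilon\delta s=\epsilon T\delta s$ we get
\[
\Delta_\epsilon R+RQ^\epsilon_\pm=\epsilon\,(TR+RQ_\pm),
\]
so $Q^\epsilon_\pm=\epsilon c_\pm\nabla+(\text{order}\le0)$. Thus $\Delta_\epsilon-\epsilon T$ does not raise the order. Taking $\epsilon=x,x^2,\dots$ in turn shows that \emph{no $B_j$ with $j\geq1$ raises the order on $\cM$}.

Now take a basis $\zeta_1,\zeta_2$ of $\cM$ with orders $d_1\leq d_2$. Its Gram matrix is an invertible matrix of differential operators. If $d_1+d_2\leq0$, its first row would vanish by \eqref{bound}. Hence $d_1+d_2\geq1$. If the two leading vectors are proportional, subtracting a multiple of $\nabla^{d_2-d_1}\zeta_1$ from $\zeta_2$ lowers $d_2$. After finitely many such steps and reorderings the leading vectors are independent, and then
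\[
\ord(R_1\zeta_1+R_2\zeta_2)=\max_i\,(\ord R_i+d_i).
\]

Let $\beta\in\cM$ satisfy $\langle\zeta_1,\beta\rangle=0$ and $\langle\zeta_2,\beta\rangle=1$. The leading quadratic form is nondegenerate, so \eqref{bound} is an equality for one of these two pairings, necessarily the second. Therefore $1-d_2=\ord\beta\geq d_1$. It follows that $d_1+d_2=1$ and $d_1\leq0$.

By \eqref{bound}, $\langle\zeta_1,\zeta_1\rangle=0$. The leading vector of $\zeta_1$ is thus null, and both its entries are nonzero. The leading vector of $T\zeta_1$ is then independent of it, which requires $d_2\leq d_1+1$. We conclude that
\[
d_1=0,\qquad d_2=1 .
\]

Set $\theta:=\zeta_1$. It spans the elements of order zero, so $B_j\theta\in\cK\theta$ for $j\geq1$. Rescale $\zeta_2$ so that $\langle\zeta_1,\zeta_2\rangle=1$, and replace it by $\zeta_2-\frac12\langle\zeta_2,\zeta_2\rangle\zeta_1$, which still has order one. The Gram matrix is now equal to that of $(\delta k,\delta e)$. The change of basis is therefore symplectic, and
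\begin{equation}\label{darboux}
\int dx\;\delta e\wedge\delta k=\int dx\;\theta\wedge\chi,\qquad\chi:=-\zeta_2 .
\end{equation}

Finally, introduce the characteristic directions and their dual forms,
\[
\nabla_\pm:=\frac{T-c_\mp\nabla}{c_\pm-c_\mp},\qquad\omega^\pm:=dx+c_\pm\vartheta_0,\qquad[\nabla_-,\nabla_+]=:-\kappa\nabla_++\tilde\kappa\nabla_- .
\]
For $j\ge1$, the forms $\xi_j:=\nabla_+^j\theta$ and $\eta_j:=\nabla_-^j\theta$ have order $j$ and leading vectors $(b_+,0)$ and $(0,b_-)$. Together with $\theta$ they are a basis of $\cM$ over $\cK$. The forms $\nabla_-\xi_1$ and $\nabla_+\eta_1$ have order at most one. Evaluating $d(\sigma\omega^\pm)$ on $(T,\nabla)$ and on $(\nabla_-,\nabla_+)$ shows that (iii) excludes nonzero local solutions of
\begin{equation}\label{iii}
\nabla_-\sigma+\kappa\sigma=0\qquad\text{or}\qquad\nabla_+\sigma+\tilde\kappa\sigma=0 .
\end{equation}

\subsection{The symplectic form}

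We now use the nonlinear information that the symplectic form is closed. Let $\cN$ be the span of $\cM$ and the $\vartheta_j$. It is a free $\cK[\nabla]$-module with basis $\vartheta_0,\delta k,\delta e$. The presymplectic form of the constraint surface is $\int\varpi\,dx$, where $\varpi\in\Lambda^2\cN$ is defined by
\[
\varpi\wedge dx=\Pi_0:=(de\wedge dk-dh\wedge d\phi)\wedge dx .
\]
It coincides with \eqref{darboux}, since both forms annihilate gauge variations and they agree on variations at fixed $\phi$. Two-forms with the same integral differ by a total derivative \cite{Olver}. Hence $\varpi+\nabla\beta=\theta\wedge\chi$ for some $\beta\in\Lambda^2\cN$, and we obtain the closed three-form
\[
\Pi:=\Pi_0+d\beta=\theta\wedge\chi\wedge dx+\Upsilon,\qquad\Upsilon\in\Lambda^3\cN .
\]
Contracting $d\Pi=0$ with $\nabla$ and using \eqref{d},
\begin{equation}\label{ups}
\nabla\Upsilon=\sum_j\vartheta_j\wedge B_j(\theta\wedge\chi)+\delta(\theta\wedge\chi).
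\end{equation}

A form over a free module can be represented by polynomials with one variable per factor, and $\nabla$ multiplies their top-degree part by the sum of the variables. So $\nabla$ is injective on $\Lambda^3\cN$, and it raises the total order on $\Lambda^2\cM$ by exactly one. It also preserves the number of factors $\vartheta_j$. Equation \eqref{ups} then gives
\[
\Upsilon=\sum_j\vartheta_j\wedge\Upsilon_j+\Xi,\qquad\Xi\in\Lambda^3\cM,\qquad\nabla\Upsilon_j+\Upsilon_{j-1}=B_j(\theta\wedge\chi),
\]
with $\Upsilon_j\in\Lambda^2\cM$ and $\Upsilon_{-1}=0$. Every nonzero element of $\Lambda^2\cM$ has order at least one, and those of order one are spanned by $\theta\wedge\xi_1$ and $\theta\wedge\eta_1$. The equation for $j=0$ shows that $\Upsilon_0$ has order at most one. For $j\geq1$ the right-hand side has order at most one, so $\Upsilon_j=0$ by induction. Thus
\[
\Pi=\theta\wedge(\chi_+\wedge\omega^++\chi_-\wedge\omega^-)+\Xi,
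\]
where $\chi_\pm$ are combinations of $\xi_1$ and $\eta_1$, not both zero.

Contracting $d\Pi=0$ with $\nabla_-$ and $\nabla_+$ gives
\begin{equation}\label{cons}
\nabla_-(\theta\wedge\chi_+)-\nabla_+(\theta\wedge\chi_-)=-\kappa\,\theta\wedge\chi_++\tilde\kappa\,\theta\wedge\chi_- .
\end{equation}
The terms of order two are $\theta\wedge\eta_2$, $\theta\wedge\xi_2$ and $\xi_1\wedge\eta_1$. They cancel only if $\chi_+=b\,\xi_1$ and $\chi_-=-b\,\eta_1$ for some function $b$. Rescaling $\theta$, and ignoring an overall sign of $\Pi$, we set $b=1$.

Then \eqref{cons} reads $\nabla_-\xi_1+\nabla_+\eta_1\equiv-\kappa\xi_1-\tilde\kappa\eta_1$ modulo $\theta$. The commutator of $\nabla_\pm$ gives $\nabla_-\xi_1-\nabla_+\eta_1=-\kappa\xi_1+\tilde\kappa\eta_1$. Combining the two, and using the commutator again for an induction on $j$,
\begin{equation}\label{transport}
\nabla_-\xi_j\equiv-j\kappa\,\xi_j\pmod{\theta,\xi_1,\dots,\xi_{j-1}},\qquad
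\nabla_+\eta_j\equiv-j\tilde\kappa\,\eta_j\pmod{\theta,\eta_1,\dots,\eta_{j-1}} .
\end{equation}

It remains to determine $\Xi$. Since $\Pi$ is closed, its Lie derivatives along $\nabla_+$ and $\nabla_-$ are $d(\theta\wedge\xi_1)$ and $-d(\theta\wedge\eta_1)$. Their components in $\Lambda^3\cM$ give
\begin{equation}\label{Xi}
\nabla_+\Xi\equiv\delta\theta\wedge\xi_1,\qquad\nabla_-\Xi\equiv-\delta\theta\wedge\eta_1\pmod\theta .
\end{equation}
Write $\Xi=\theta\wedge\Sigma+\sum_{m=0}^3\Xi_m$, where $\Xi_m$ has $m$ factors $\xi$ and $3-m$ factors $\eta$. Modulo $\theta$ and $\eta_1$, the operator $\nabla_-$ annihilates $\theta\wedge\Sigma$ and, by \eqref{transport}, preserves $m$. Hence $\nabla_-\Xi_m\equiv0$ modulo $\theta$ and $\eta_1$ for each $m$.

If $\Xi_2\neq0$ and $\eta_J$ is the highest $\eta$ in it, then $\nabla_-\Xi_2$ contains a term in $\eta_{J+1}$ that nothing can cancel. So $\Xi_2=0$.

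If $\Xi_3\neq0$, take a nonzero term $f\,\xi_{j_1}\wedge\xi_{j_2}\wedge\xi_{j_3}$ with $J=j_1+j_2+j_3$ maximal. Its coefficient in $\nabla_-\Xi_3$ is $\nabla_-f-J\kappa f$, which must vanish. Then $\sigma=|f|^{-1/J}$ solves \eqref{iii}, contrary to (iii). So $\Xi_3=0$.

The same arguments with $\nabla_+$ give $\Xi_1=\Xi_0=0$. Therefore $\Xi=\theta\wedge\Sigma$, and \eqref{Xi} becomes
\[
\xi_1\wedge(\delta\theta-\Sigma)\equiv0,\qquad\eta_1\wedge(\delta\theta+\Sigma)\equiv0\pmod\theta .
\]
There are thus $\alpha^\pm\in\cM$ such that $\delta\theta-\Sigma\equiv2\alpha^+\wedge\xi_1$ and $\delta\theta+\Sigma\equiv2\alpha^-\wedge\eta_1$. With $\hat\omega^\pm:=\omega^\pm+\alpha^\pm$, and using \eqref{d} together with $B_j\theta\in\cK\theta$ for $j\ge1$, we arrive at
\begin{equation}\label{PC}
\Pi=\theta\wedge(\xi_1\wedge\hat\omega^+-\eta_1\wedge\hat\omega^-),\qquad
d\theta\equiv\hat\omega^+\wedge\xi_1+\hat\omega^-\wedge\eta_1\pmod\theta .
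\end{equation}
Whatever the order of $h$, only five independent one-forms appear in $\Pi$.

\subsection{Back to second order}

A closed form of constant rank descends to the leaf space of its kernel. By \eqref{PC}, $\Pi$ is the pullback of a three-form on a five-dimensional manifold $\cZ$, whose coordinates are local functions. They are spacetime scalars, because the $B_j$ with $j\geq1$ lie in the kernel. The line spanned by $\theta$ is determined by $\theta\wedge\Pi=0$, so it also descends, and it is a contact structure. In the language of \cite{BGG}, $\Pi$ is the Poincar\'e--Cartan form of the hyperbolic Monge--Amp\`ere system
\begin{equation}\label{MA}
\theta=\xi_1\wedge\hat\omega^+=\eta_1\wedge\hat\omega^-=0 .
\end{equation}
The vectors $\nabla$ and $T$ project to an integral plane of \eqref{MA}. The direction $\nabla$ is noncharacteristic, since $\hat\omega^\pm(\nabla)=1$.

At the base point, $\theta=\hat\omega^+=\hat\omega^-=0$ is a second integral plane, transverse to the first. Choose a hypersurface transverse to this second plane and foliated by noncharacteristic Legendre curves, one of which is tangent to the plane. The Cauchy--Kovalevskaya theorem extends these curves to a local foliation of $\cZ$ by integral surfaces of \eqref{MA}. Let $X,\Phi,M$ be coordinates on its three-dimensional leaf space, chosen so that $\nabla X\neq0$ and $dX\wedge d\Phi\,(\nabla,T)\neq0$. Then $\theta$ is proportional to $\theta_0=dM-M_1dX-M_2d\Phi$, and $M_1,M_2$ complete a coordinate system on $\cZ$.

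The form $\Pi$ vanishes when contracted with two vectors tangent to a leaf. The Poincar\'e homotopy along the leaves, followed by the one on the leaf space, therefore gives $\Pi=d\Lambda$ with $\Lambda$ free of $dM_1$ and $dM_2$. Write
\[
\Lambda=\mathcal L\,dX\wedge d\Phi+\theta_0\wedge(\ell_1d\Phi-\ell_2dX).
\]
The condition $\theta_0\wedge d\Lambda=0$ gives $\ell_i=\partial\mathcal L/\partial M_i$. So $\Lambda$ is the Cartan form of the first-order Lagrangian $\mathcal L(X,\Phi,M,M_1,M_2)$ for a field $M(X,\Phi)$.

Consider this theory on arbitrary slices $\Phi(X)$, with $\tilde\nabla:=(\nabla X)^{-1}\nabla$ and $\tilde\nabla M=M_1+M_2\tilde\nabla\Phi$. The momentum conjugate to $M$ is $a=\ell_1\tilde\nabla\Phi-\ell_2$. This relation can be solved for $M_2$ at fixed $\tilde\nabla M$, because the slice is noncharacteristic. The momentum $\pi$ conjugate to $\Phi$ is then a function of $X,\Phi,M,a,\tilde\nabla\Phi$ and $\tilde\nabla M$. This is the usual first-class constraint of a parametrized field theory.

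Adding $c\,dM\wedge d\Phi$ to $\Lambda$, with $c$ constant, shifts $a$ by $c\tilde\nabla\Phi$ and $\pi$ by $-c\tilde\nabla M$. For a suitable $c$ the constraint can therefore be solved as
\begin{equation}\label{final}
\tilde\nabla M=\rho(X,M,a,\Phi,\pi,\tilde\nabla\Phi).
\end{equation}
This is of the form \eqref{normal}, and $\rho$ obeys \eqref{HJ} because the constraint is first class. Its presymplectic form agrees with the original one, since $d\Lambda$ and $\Pi_0$ differ by an exact form.

We must still check that the change of variables is invertible. Consider the submodule of $\cN$ generated by the three forms $df-(\tilde\nabla f)\,dX$ with $f=\Phi,M,a$. The coordinates on $\cZ$ are functions of $X,\Phi,M,a,\tilde\nabla\Phi,\tilde\nabla M$. The submodule therefore contains every combination of their differentials that annihilates $\nabla$, in particular $\theta,\xi_1,\eta_1$ and $\hat\omega^+-\hat\omega^-$. The first three generate $\cM$, and the last equals $(c_+-c_-)\vartheta_0$ modulo $\cM$. So the submodule is all of $\cN$.

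Three generators of a free $\cK[\nabla]$-module of rank three are a basis. Hence $X$ and the $\tilde\nabla$-derivatives of $\Phi,M,a$ are independent, and each original variable is locally a function of finitely many of them. This completes the proof of our main result.

\begin{result}{3}
Let \eqref{high} be an analytic anomaly-free constraint of any finite order that satisfies (i)--(iii). Near a generic point, its constraint surface modulo radial diffeomorphisms is isomorphic to that of a model of Result 1. The isomorphism and its inverse involve finitely many derivatives, and they preserve the presymplectic form and the gauge orbits. The dynamics is that of a first-order Lagrangian $\mathcal L(X,\Phi,M,M_1,M_2)$ for three spacetime scalars $X,\Phi,M$.
\end{result}

Assumption (ii) does not follow from anomaly freedom at higher order. Take the function $h$ of general relativity, substitute $\phi+\lambda\nabla\phi$ for $\phi$ with $\lambda\neq0$ constant, and call the result $\tilde h$. The constraint $p+\tilde h-\lambda\nabla\tilde h$ is anomaly free, since it generates the classical gauge transformations with parameter $\epsilon+\lambda\nabla\epsilon$. It satisfies (i). However, $B_1$ acquires the term $\lambda T$ and raises the order, so (ii) fails by Sec.~\ref{sec:linear}.

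\section{Discussion}\label{sec:discussion}

We have solved the anomaly equations of spherical gravity with scalar matter without the quadratic ansatz of \cite{AB,BD2} and without prescribing how matter couples. At the derivative order of general relativity, the problem is the single equation \eqref{HJ}, with general solution \eqref{solution}. The freedom separates into three parts. The function $S$ contains the pointwise holonomy corrections and is locally a canonical transformation. The function $\rho_0$ fixes the dynamics. The form $g_{\mu\nu}$ fixes the geometry and can be chosen independently of the other two, so the constraint surface alone does not determine the emergent metric.

For one scalar field, Result 3 shows that the same family describes the local dynamics of every constraint of finite order that satisfies (i)--(iii). Higher radial derivatives can change the relation between the scalars $X,\Phi,M$ and the triad or the metric. They cannot produce dynamics beyond that of one first-order Lagrangian, which is a function of five variables.

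These results have limits. They are local, so they say nothing about surfaces where ${E^r}'$ or the Jacobian of \eqref{S} vanishes, and locally equivalent models may differ globally. We have not listed which solutions \eqref{solution} are polynomial in the original derivatives. Result 3 is an equivalence of constraint surfaces, and we do not claim that it extends off shell. It also requires exact closure at finite order, so it does not restrict derivative expansions that close only order by order. Whether (iii) can be dropped, and whether Result 3 extends to several fields, remain open.

\appendix
\section{The assumptions in general relativity}

Take \eqref{class} with $V=0$ and let $R=\sqrt{E^r}$. In this Appendix $u$ and $v$ are null coordinates, and $M$ is the Misner--Sharp mass. Define
\[
Y_+=R_u^{-1}\partial_u,\qquad Y_-=R_v^{-1}\partial_v,\qquad z_\pm=Y_\pm\phi,\qquad\psi_j=Y_+^j(R\phi),\qquad\gamma=\frac1{R-2M}-\frac1R .
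\]
The field equations \cite{Chr} are
\begin{equation}\label{GR}
R_{uv}=\gamma R_uR_v,\qquad Y_\pm M=\tfrac12R(R-2M)z_\pm^2,\qquad Y_-\psi_1=\gamma(\phi-\psi_1),
\end{equation}
and the first of them gives $[Y_-,Y_+]=\gamma(Y_--Y_+)$.

In the coordinates $(R,\phi)$ we have $Y_\pm=\partial_R+z_\pm\partial_\phi$ with $z_+\neq z_-$. The second equation in \eqref{GR} identifies $z_\pm$ with the two roots of $M_R+zM_\phi=\frac12R(R-2M)z^2$. The metric, and hence $k$ and $e$ on a given slice, are then functions of $R$, $M$ and the first derivatives of $M$. Applying $Y_-$ to the equation for $Y_+M$ and using the last equation in \eqref{GR} gives
\[
M_{RR}+(z_++z_-)M_{R\phi}+z_+z_-M_{\phi\phi}=\text{terms of lower order}.
\]
Thus $\delta M$ and $T\delta M$ form a basis of $\cM$, and the forms $(T-c_\mp\nabla)\delta M$ diagonalize $T$ at leading order, with $c_\pm$ given by the two null directions. This proves (i). The perturbation of the scalar $M$ generates $\cM$ under $T$ and $\nabla$, so it has both components. This proves (ii).

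For (iii), fix the slices to be $\phi=\bar\phi(x)+t$. A function $\sigma$ as in (iii) would give a closed null form, say $e^WR_u\,du$. Here $W$ depends on finitely many of the independent quantities $R,\phi,M,\psi_j,Y_-^j\phi$, with $j\geq1$. Closure means that $Y_-W=-\gamma$. The recursion
\[
Y_-\psi_{j+1}=(Y_++\gamma)\,Y_-\psi_j-\gamma\psi_{j+1},\qquad Y_+\phi=\frac{\psi_1-\phi}{R},\qquad Y_+M=\frac{R-2M}{2R}(\psi_1-\phi)^2,
\]
shows that $Y_-\psi_j$ depends only on $R,M,\phi,\psi_1,\dots,\psi_j$. It is a polynomial in $\phi$ of degree $2j-1$, with leading coefficient $\gamma$ for $j=1$ and $R^{1-j}/(R-2M)$ for $j\geq2$.

If $W$ depended on some highest $Y_-^j\phi$, then $Y_-W$ would contain $Y_-^{j+1}\phi$. So $W$ depends on none of them, and
\[
W_R+z_-W_\phi+\tfrac12R(R-2M)z_-^2W_M+\sum_jW_{\psi_j}\,Y_-\psi_j=-\gamma .
\]
The powers of $z_-$ give $W_\phi=W_M=0$. The highest power of $\phi$ then gives $W_{\psi_j}=0$ for the largest $j$ present, and hence for all $j$. We are left with $W_R(R)=-\gamma$, which is impossible because $\gamma$ depends on $M$. The other null direction is treated in the same way, and (iii) follows.

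\begin{thebibliography}{99}
\bibitem{BBR} M. Bojowald, S. Brahma and J. D. Reyes, Phys. Rev. D \textbf{92}, 045043 (2015).
\bibitem{ABnogo} A. Alonso-Bardaji and D. Brizuela, Eur. Phys. J. C \textbf{81}, 283 (2021).
\bibitem{AB} A. Alonso-Bardaji and D. Brizuela, \emph{Anomaly-free deformations of spherical general relativity coupled to matter}, arXiv:2106.07595.
\bibitem{BD1} M. Bojowald and E. I. Duque, \emph{Emergent modified gravity: Covariance regained}, Phys. Rev. D \textbf{108}, 084066 (2023).
\bibitem{AB2} A. Alonso-Bardaji and D. Brizuela, \emph{Spacetime geometry from canonical spherical gravity}, arXiv:2310.12951.
\bibitem{BD2} M. Bojowald and E. I. Duque, \emph{Emergent modified gravity coupled to scalar matter}, arXiv:2311.10693.
\bibitem{ZLMY} C. Zhang, J. Lewandowski, Y. Ma and J. Yang, arXiv:2407.10168 and arXiv:2412.02487.
\bibitem{ZC1} C. Zhang and Z. Cao, \emph{Covariant dynamics from static spherically symmetric geometries}, arXiv:2506.09540.
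\bibitem{ZC2} C. Zhang and Z. Cao, \emph{Covariant Hamiltonian gravity in spherical symmetry}, arXiv:2611.11099.
\bibitem{BPR} M. Bojowald, G. M. Paily and J. D. Reyes, \emph{Discreteness corrections and higher spatial derivatives in effective canonical quantum gravity}, arXiv:1402.5130.
\bibitem{Kuchar} K. V. Kucha\v{r}, Phys. Rev. D \textbf{50}, 3961 (1994).
\bibitem{Romano} J. D. Romano, arXiv:gr-qc/9501015.
\bibitem{GP} R. Gambini and J. Pullin, Phys. Rev. Lett. \textbf{110}, 211301 (2013).
\bibitem{MK} F. G. Markopoulou, arXiv:gr-qc/9601038; I. Kouletsis, arXiv:gr-qc/9601043.
\bibitem{MSY} A. V. Mikhailov, A. B. Shabat and R. I. Yamilov, Russ. Math. Surveys \textbf{42}(4), 1 (1987).
\bibitem{AK} I. M. Anderson and N. Kamran, Duke Math. J. \textbf{87}, 265 (1997).
\bibitem{BGG} R. Bryant, P. Griffiths and D. Grossman, \emph{Exterior Differential Systems and Euler--Lagrange Partial Differential Equations}, arXiv:math/0207039.
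\bibitem{KSW} J. G. Kelly, R. Santacruz and E. Wilson-Ewing, Phys. Rev. D \textbf{102}, 106024 (2020).
\bibitem{GBP} R. Gambini, F. Ben\'itez and J. Pullin, arXiv:2102.09501.
\bibitem{Olver} P. J. Olver, \emph{Applications of Lie Groups to Differential Equations}, 2nd ed. (Springer, 1993), Sec. 5.4.
\bibitem{Chr} D. Christodoulou, Commun. Pure Appl. Math. \textbf{46}, 1131 (1993).
\end{thebibliography}

\end{document}
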